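\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\db}{\bar\partial}
\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{A Noether--Lefschetz theorem without exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X\subset\PP^{2m+2}$ be a very general hypersurface of degree $d$, and let $A$ be an arbitrary hypersurface of degree at most $\min\{d-1,(m+1)d-2m-3\}$. We prove that every $m$--cycle on $X\cap A$ with torsion Abel--Jacobi invariant in $X$ is cut out by a rational homology class of $A$.

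When $X=C$ is a plane curve, this determines all linear equivalences among points of $C$ lying on a curve of degree $d-3$, and proves a conjecture of Fassina and Pirola.

If $X$ is a threefold of degree $d\geq6$, it gives $\Pic(X\cap A)=\Cl(A)$ for every smooth surface $X\cap A$ with $\deg A<d$. We also treat Hodge classes in higher dimensions. For curves and for threefolds the bound on $\deg A$ is sharp.
\end{abstract}

\section*{Introduction}

The intersections of a very general plane curve $C$ of degree $d$ with other plane curves have been studied because of their bearing on the hyperbolicity of $\PP^2\setminus C$. Xu \cite{X} showed that such an intersection has at least $d-2$ distinct points, and Chen \cite{C} improved the bound for irreducible curves of a given degree less than $d$. Flex lines and bitangents attain Xu's bound. Fassina and Pirola \cite{FP} conjecture that, whenever the bound is attained, the $d-2$ points lie on one of these lines. They prove this for $d=4,5$; the case $d=4$ had been obtained by Chen, Riedl and Yeong \cite{CRY}.

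Behind the conjecture is the problem of finding the relations in $\Pic C$ among a few points of $C$. It has a counterpart for curves on a very general threefold in $\PP^4$, raised by Griffiths and Harris \cite{GH}. Voisin \cite{V1} found curves on such a threefold which are not cut out by surfaces. Wu \cite{W1} obtained positive results for curves of degree at most $2d-2$, and Ravindra \cite{R} for arithmetically Gorenstein curves.

We show here that both problems have a simple answer for cycles which lie on a hypersurface $A$ of degree smaller than that of the given hypersurface $X$ (at most $d-3$ in the plane): their classes on $X\cap A$ come from $A$ (theorem \ref{main}). For plane curves this describes every relation supported on fewer than $\binom{d-1}{2}$ points, and the conjecture of \cite{FP} follows in all degrees (corollary \ref{fp}). For a threefold of degree at least $6$, no smooth section by a smooth hypersurface of lower degree belongs to the Noether--Lefschetz locus (theorem \ref{nl}).

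The closest statements we know of are those of Asakura and Saito \cite{AS}, on Hodge classes of general open complete intersections, and of Ravindra and Srinivas \cite{RS}, on class groups of very general surfaces in a fixed normal threefold. There $A$ is either general or chosen before $X$. In our results $X$ comes first, and $A$ may depend on it in any way. It may be singular, non--reduced, or tangent to $X$. For the general curve of genus $g$, the absence of torsion relations among the zeros of a holomorphic form is proved in \cite{FP}.

The argument is easiest to see for a plane curve $f=0$ and $\deg A=d-3$. A divisor $\partial\gamma$ is torsion when, for a suitable rational chain $\gamma$, all the abelian integrals
$$\nu_B=\int_\gamma\mathrm{Res}\,\frac{B\,\Omega}{f},\qquad\deg B=d-3,$$
vanish. The derivative of $B/f$ in the direction $u$ is $-uB/f^2$, which depends only on the product $uB$. The end points of $\gamma$ do not contribute to the derivative of the integral if they stay fixed, or if $B$ vanishes on them. Suppose that they lie on $A$, and let $c$ be a cubic form. Then, modulo the integrals themselves,
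$$\partial_{Ac}\,\nu_B=\partial_{cB}\,\nu_A,$$
where on the left the divisor is kept fixed. If the relation can be followed along all deformations of $f$, this is a linear evolution equation with zero initial data. Hence the same divisor is torsion on all the curves $f+Ac=0$, and a Lefschetz pencil argument in this linear system ends the proof.

The identity above says that Griffiths' infinitesimal invariant \cite{Gr} vanishes on certain Koszul--type tensors. This invariant was applied to hypersurfaces by Green \cite{G} and Voisin (see \cite{V3}), and to individual curves on them in \cite{W2}, \cite{R}. The idea of showing that a subvariety of the universal hypersurface is swept out by linear systems appears, in another setting, in \cite{V2}. What we add is the integration of the identity, which makes no demand on the singularities of $A$ or of the cycle.

In section 1 we establish the identity and integrate it. Section 2 contains the main theorem. In section 3 we apply it to plane curves, and in section 4 to threefolds and to hypersurfaces of higher dimension.

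\section{The main identity}

Let $n=2m+1$, $m\geq0$, and let $X\subset\PP=\PP^{n+1}_\C$ be a smooth hypersurface with equation $f\in S_d$, where $S_j:=H^0(\cO_\PP(j))$. Put
$$a:=(m+1)d-n-2,$$
and fix an integer $k$ such that
\begin{equation}\label{range}
1\leq k\leq\min\{d-1,\,a\}.
\end{equation}
This forces $d\geq3$. We use the letter $A$ both for a nonzero element of $S_k$ and for its zero scheme. Homology and cohomology have rational coefficients, unless others are indicated.

We shall treat algebraic cycles and Hodge classes together.

\begin{dfn}
A \emph{Hodge cycle} on $X$ is a triple $\Gamma=(G,\iota,\rho)$, where $G$ is a smooth projective variety, possibly disconnected, with $H^n(G)=0$, $\iota:G\to X$ is a morphism, and $\rho\in H_{2m}(G)$ annihilates $F^{m+1}H^{2m}(G,\C)$. It is \emph{supported} on a closed set $Z$ if $\iota(G)\subseteq Z$; its class is then $[\Gamma]:=\iota_*\rho\in H_{2m}(Z)$. It has \emph{degree zero} if its class in $H_{2m}(X)=\Q$ vanishes.
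\end{dfn}

An algebraic $m$--cycle gives a Hodge cycle, with $G$ a resolution of its support. If $Z=X\cap A$ is smooth, so does any Hodge class in $H^{2m}(Z)$, with $G=Z$.

A smooth form is said to lie in $F^p$ if all its components have at least $p$ $dz$'s. We recall some standard consequences of Hodge theory (see \cite{V3}, vol.~I).

\begin{thm}\label{hodge}
On a compact K\"ahler manifold:\\
1. An exact form in $F^p$ has a primitive in $F^p$.\\
2. If $\alpha\in F^pH^{p+q}$, and the $\db$--closed form $\omega$ represents the image of $\alpha$ in $H^{p,q}$, then $\alpha$ is represented by a closed form in $F^p$ whose $(p,q)$--component is $\omega$.\\
3. Locally in a smooth family, the primitive in 1 can be chosen to depend smoothly on the parameters. A closed form in $F^p$ on one fibre extends to a smooth family of closed forms in $F^p$, representing any given section of the Hodge bundle $\cF^p$ through its class.
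\end{thm}

For 2, write $\omega$ as a harmonic form plus $\db\lambda$, and add $d\lambda$ to the harmonic representative of $\alpha$. Part 3 comes from the smooth dependence of the harmonic projector and of the Green operator.

Let $\Gamma$ have degree zero. The homology of the mapping cone of $\iota$ fits in an exact sequence
$$0\to H_n(X)\to H_n(X,G)\xrightarrow{\ \partial\ }H_{2m}(G)\to H_{2m}(X).$$
Choose $\gamma\in H_n(X,G)$ with $\partial\gamma=\rho$. We represent it by a chain $\gamma$ on $X$ and a cycle $\rho$ on $G$ with $\partial\gamma=\iota_*\rho$. Given $\alpha\in F^{m+1}H^n(X,\C)$, take a closed form $\varphi\in F^{m+1}$ representing it and a form $\sigma\in F^{m+1}$ on $G$ with $d\sigma=\iota^*\varphi$, and set
\begin{equation}\label{nu}
\nu(\alpha)=\nu_\gamma(\alpha):=\int_\gamma\varphi-\int_\rho\sigma.
\end{equation}
By theorem \ref{hodge} and the condition on $\rho$, this is independent of $\varphi$ and $\sigma$. The class of $\nu$ modulo periods is the Abel--Jacobi invariant of $\Gamma$. It is torsion if and only if $\nu_\gamma=0$ for some choice of $\gamma$. Such a $\gamma$ is unique, because a rational class in $H_n(X)$ which annihilates $F^{m+1}$ is zero.

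Now let $\cX\to W$ and $\cG\to W$ be smooth projective families over a complex manifold, and $\iota:\cG\to\cX$ a map over $W$. Let $\rho$ and $\gamma$ be flat, and suppose that they define a Hodge cycle of degree zero on every fibre. Then $\nu$ is a holomorphic section of the dual of $\cF^{m+1}$. We write $\nabla$ for the Gauss--Manin connection. The next lemma is a case of the usual computation of the infinitesimal invariant (cf. \cite{Gr}, and \cite{V3}, vol.~II, ch.~7).

\begin{lm}\label{inv}
Fix $w\in W$, with fibres $X$ and $G$. For $i=1,\dots,r$, let $\eta_i\in T_{W,w}$, and let $\chi_i$, $\psi_i$ be smooth liftings of $\eta_i$ of type $(1,0)$ along $X$ and $G$ respectively. Let $\alpha_i$ be a holomorphic section of $\cF^{m+1}$, and $\omega_i$ a $\db$--closed form representing the image of $\alpha_i(w)$ in $H^{m+1,m}(X)$. Assume that:\\
(a) the form $\sum_i\db\chi_i\ct\omega_i$ is identically zero;\\
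(b) for each $i$, either $\omega_i$ vanishes at all points of $\iota(G)$, or $\psi_i$ is holomorphic and $\iota_*\psi_i=\chi_i\circ\iota$.\\
Then $\sum_i\nabla_{\eta_i}\alpha_i\in F^{m+1}H^n(X,\C)$, and
$$\sum_i\eta_i\bigl(\nu(\alpha_i)\bigr)=\nu\Bigl(\sum_i\nabla_{\eta_i}\alpha_i\Bigr).$$
\end{lm}

\begin{proof}
We may add and subtract terms, so as to assume that all $\eta_i$ are nonzero; this is also the only case we use. We first work with one index, which we omit.

Choose $\varphi$ and $\sigma$ as in (\ref{nu}) for $\alpha(w)$, with $\varphi^{m+1,m}=\omega$. In the first alternative of (b) we have $\iota^*\varphi\in F^{m+2}$, and we choose $\sigma\in F^{m+2}$. By theorem \ref{hodge} there are forms $\Phi$ on $\cX$ and $\Psi$ on $\cG$, both in $F^{m+1}$, which extend $\varphi$ and $\sigma$ and compute $\nu(\alpha)$ on all nearby fibres.

Let $t$ be a holomorphic function on $W$ with $\eta(t)=1$. Subtracting $dt\wedge(\chi\ct\Phi)$ and $dt\wedge(\psi\ct\Psi)$, for some extensions of $\chi$ and $\psi$, we arrange that
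\begin{equation}\label{gauge}
\chi\ct\Phi=0\ \text{ along }X,\qquad\psi\ct\Psi=0\ \text{ along }G.
\end{equation}
The forms $d\Phi$ and $d\Psi-\iota^*\Phi$ restrict to zero on the fibres. Hence
$$\beta:=(\chi\ct d\Phi)|_X,\qquad\tau:=\bigl(\psi\ct(d\Psi-\iota^*\Phi)\bigr)|_G$$
do not change if $\chi,\psi$ are replaced by other liftings of $\eta$. The Cartan--Lie formula shows that $\beta$ is closed and represents $\nabla_\eta\alpha$, that $d\tau=\iota^*\beta$, and that
\begin{equation}\label{der}
\eta\bigl(\nu(\alpha)\bigr)=\int_\gamma\beta-\int_\rho\tau.
\end{equation}
Both $\beta$ and $\tau$ lie in $F^m$. Applying $\db$ to (\ref{gauge}), we find their components outside $F^{m+1}$:
$$\beta^{m,m+1}=\pm\,\db\chi\ct\omega,\qquad
\tau^{m,m}=\pm\,\db\psi\ct\sigma^{m+1,m-1}-\iota^*\bigl((\iota_*\psi-\chi)\ct\omega\bigr),$$
with signs depending only on the conventions.

Under either alternative of (b), $\tau^{m,m}=0$. By (a), $\sum\beta_i$ lies in $F^{m+1}$. Thus the pair $(\sum\beta_i,\sum\tau_i)$ can be used in (\ref{nu}), and the lemma follows from (\ref{der}).
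\end{proof}

Taking $r=1$ and $\omega_1=0$, we recover the horizontality of $\nu$:
\begin{equation}\label{hor}
\eta\bigl(\nu(\alpha)\bigr)=\nu(\nabla_\eta\alpha)\quad\text{for every section $\alpha$ of }\cF^{m+2}.
\end{equation}

On a hypersurface, the forms $\chi$ and $\omega$ can be written down explicitly (cf. \cite{CG}). Let $N$ be a smooth section of $T_\PP(-d)|_X$ with $df(N)=1$. Then $e:=\db N$ is a $(0,1)$--form with values in $T_X(-d)$, which represents the extension class of the normal sequence. Let $\Omega_f$ be the residue generator of $K_X(n+2-d)$. For $B\in S_a$ put
$$\omega_B:=B\cdot(e\ct)^m\,\Omega_f,$$
a $\db$--closed form of type $(m+1,m)$.

\begin{lm}\label{span}
The classes $[\omega_B]$, $B\in S_a$, span $H^{m+1,m}(X)$.
\end{lm}

\begin{proof}
The sections $B\,\Omega_f$ fill $H^0(K_X(md))$. For $0\leq j<m$, contraction with $e$ is, up to sign, the coboundary
$$H^j\bigl(\Omega_X^{n-j}((m-j)d)\bigr)\to H^{j+1}\bigl(\Omega_X^{n-j-1}((m-j-1)d)\bigr)$$
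of a twist of $0\to\Omega_X^{n-j-1}(-d)\to\Omega_\PP^{n-j}|_X\to\Omega_X^{n-j}\to0$. Its cokernel injects into $H^{j+1}(\Omega_\PP^{n-j}((m-j)d)|_X)$. This group is zero by Bott's vanishing theorem, since $0<j+1$ and $j+2<n-j$.
\end{proof}

In a family of hypersurfaces the classes $[\omega_B]$ vary holomorphically, also when $B$ depends holomorphically on the parameters. We denote by $\alpha_B$ any local holomorphic section of $\cF^{m+1}$ which lifts $[\omega_B]$.

\begin{prop}\label{flow}
Let $W\subset S_d$ be an open ball, with centre $f_0$, consisting of equations of smooth hypersurfaces $X_f$. Let $A_f\in S_k$ depend holomorphically on $f\in W$. Let $\Gamma_f$ be a family of Hodge cycles of degree zero, supported on $X_f\cap A_f$, such that $\nu\equiv0$ on $W$.

Then $\nu$ also vanishes for the fixed Hodge cycle $\Gamma_{f_0}$ on the hypersurfaces
$$f_0+A_{f_0}\,c=0,$$
for all $c\in S_{d-k}$ close to $0$, the class $\gamma$ being continued flatly.
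\end{prop}

\begin{proof}
Fix $c\in S_{d-k}$. After shrinking $W$, we have over $W\times\Delta$, with $\Delta$ a small disc, the family of smooth hypersurfaces with equations
$$f_\varepsilon:=f+\varepsilon A_f\,c.$$
They contain $X_f\cap A_f$, hence carry the Hodge cycles $\Gamma_f$, which do not depend on $\varepsilon$. We claim that $\nu\equiv0$ on $W\times\Delta$.

For fixed $\varepsilon$, the map $f\mapsto f_\varepsilon$ is a local biholomorphism of $S_d$. So for every $u\in S_d$ there is a holomorphic vector field $\eta_u$ on $W\times\Delta$ with
$$\eta_u(\varepsilon)=0,\qquad\eta_u(f_\varepsilon)=u.$$
Let $B\in S_a$. Since $a\geq k$, we can write
$$cB=\sum_ju_jb_j,\qquad0\neq u_j\in S_d,\quad b_j\in S_{a-k}.$$
At any point of $W\times\Delta$ we apply lemma \ref{inv} to the pairs $(\partial_\varepsilon,\alpha_B)$ and $(-\eta_{u_j},\alpha_{Ab_j})$, where $A=A_f$. We use the forms $\omega_B$, $\omega_{Ab_j}$, and the liftings
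$$\partial_\varepsilon-Ac\,N,\qquad\eta_{u_j}-u_jN$$
of $\partial_\varepsilon$ and $\eta_{u_j}$. The sum in (a) is
$$\Bigl(-Ac\,B+\sum_ju_j\,Ab_j\Bigr)\cdot(e\ct)^{m+1}\Omega_{f_\varepsilon}=0.$$
As for (b), the forms $\omega_{Ab_j}$ vanish on $\iota(G)$ because $A$ does. For the same reason the lifting $\partial_\varepsilon-AcN$ agrees on $\iota(G)$ with the image of the holomorphic field $\partial_\varepsilon$ of $\cG\times\Delta$. We obtain
\begin{equation}\label{pde}
\partial_\varepsilon\bigl(\nu(\alpha_B)\bigr)=\sum_j\eta_{u_j}\bigl(\nu(\alpha_{Ab_j})\bigr)+\nu(\alpha'),
\end{equation}
where $\alpha'=\nabla_{\partial_\varepsilon}\alpha_B-\sum_j\nabla_{\eta_{u_j}}\alpha_{Ab_j}$ is a holomorphic section of $\cF^{m+1}$.

By hypothesis $\nu$ is divisible by $\varepsilon$. Suppose it is divisible by $\varepsilon^l$, $l\geq1$. As $\eta_u(\varepsilon)=0$, the right hand side of (\ref{pde}) is divisible by $\varepsilon^l$, hence $\nu(\alpha_B)$ is divisible by $\varepsilon^{l+1}$. By (\ref{hor}) the same holds for $\nu(\alpha)$, if $\alpha$ is a section of $\cF^{m+2}$. By lemma \ref{span} these sections, together with the $\alpha_B$, generate $\cF^{m+1}$. Thus $\nu$ is divisible by $\varepsilon^{l+1}$, and the claim follows by induction.

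Now put $f=f_0$. We have shown that the holomorphic section $\nu$, defined near $0\in S_{d-k}$, vanishes on the germ of every line through $0$. So it is zero.
\end{proof}

\section{Abel--Jacobi map and Lefschetz theorem}

Let $Z=X\cap A$. Since $k<d$, $Z$ is a Cartier divisor on $A$, and cap product with its class in $H^2(A,A\setminus Z)$ defines the intersection map
$$H_{2m+2}(A)\to H_{2m}(Z).$$
As usual, \emph{very general} means outside a countable union of proper subvarieties of $S_d$.

\begin{thm}\label{main}
Let $X\subset\PP^{2m+2}$ be a very general hypersurface of degree $d$. Let $A$ be any hypersurface whose degree $k$ satisfies (\ref{range}). Let $\Gamma$ be a Hodge cycle of degree zero supported on $Z=X\cap A$, with torsion Abel--Jacobi invariant. Then $[\Gamma]$ belongs to the image of $H_{2m+2}(A)\to H_{2m}(Z)$.
\end{thm}

The proof goes as follows. Since $X$ is very general, proposition \ref{flow} applies, and it shows that $\gamma$ is invariant under the monodromy of the linear system $f+A\cdot S_{d-k}$. We regard $\gamma$ as a cohomology class on $X\setminus A$, and extend it first to the total space of a pencil and then to $\PP\setminus A$. Some care is needed at the members of the pencil which are singular on $A$.

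We shall use the following form of the Lefschetz theorem (\cite{GM}, part II, \S1.1).

\begin{thm}\label{lef}
Let $Y$ be a smooth connected variety of dimension $r$, and $\phi:Y\to\PP^s$ a morphism with $\dim(Y\times_{\PP^s}Y)\leq r$, for instance one with finite fibres. Then, for a general hyperplane $H$, the pair $(Y,\phi^{-1}H)$ is $(r-1)$--connected.
\end{thm}

The generality of $X$ enters through the next lemma.

\begin{lm}\label{spread}
Let $X$ be very general, and let $\Gamma$ be a Hodge cycle of degree zero supported on $X\cap A$. Then $(X,A,\Gamma)$ is a member of an algebraic family of such triples, over a connected variety $W$ \'etale over $S_d$. If the Abel--Jacobi invariant of $\Gamma$ is torsion, the family can be chosen with $\nu\equiv0$ near the given member.
\end{lm}

\begin{proof}
We may assume that $\rho$ is integral. By the theory of Hilbert schemes, the data $(f,A,G,\iota)$ are members of countably many algebraic families in which $X$ and $G$ vary smoothly. The locus of Hodge classes is a countable union of algebraic varieties \cite{CDK}. So the triples $(f,A,\Gamma)$ also form countably many algebraic families.

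On each of these, the Abel--Jacobi invariant is a normal function. It is admissible, being obtained from the geometric variation $H^n(X,G)$. The zero loci of its multiples are algebraic \cite{BP}, and we add them to our list of families.

Divide each parameter space into finitely many smooth locally closed pieces, on each of which the map to $S_d$ is either smooth or not dominant. A very general $f$ is not in the image of any piece of the second kind. So the given triple lies on a piece which is smooth over $S_d$; in the torsion case we take a piece of one of the zero loci. Let $W$ be a slice through the given point, transversal to the fibre.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Put $Y:=\PP\setminus A$. For $c\in\Lambda:=S_{d-k}$ let
$$X_c:=\{f+Ac=0\},\qquad U_c:=X_c\cap Y=X_c\setminus Z.$$
Let $\Lambda^\circ$ be the connected open set where $X_c$ is smooth. The $U_c$ are hyperplane sections of $Y$, for the embedding given by $f$ and $A\cdot S_{d-k}$.

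\medskip\noindent{\em Step 1}\quad $\gamma$ is invariant under $\pi_1(\Lambda^\circ)$.

The constant vector field $c$ on $\Lambda^\circ$ lifts to the total space of the family as $c-AcN$, with $N$ depending smoothly on the parameter. The flows of these liftings fix $Z$ pointwise. So the family is locally trivial relative to $Z$, and the groups $H_n(X_c,G)$ and $H_n(X_c,Z)=H^n(U_c)$ form local systems.

Let $\gamma$ be the class with $\partial\gamma=\rho$ and $\nu_\gamma=0$. By lemma \ref{spread} and proposition \ref{flow}, $\nu_\gamma$ vanishes near $0\in\Lambda^\circ$. Being holomorphic, it vanishes on the universal cover of $\Lambda^\circ$. Every monodromy transform of $\gamma$ thus has the two properties which characterize $\gamma$, and so equals $\gamma$.

We denote by $\bar\gamma\in H^n(U_c)$ the image of $\gamma$. It is invariant too.

\medskip\noindent{\em Step 2}\quad The members which are singular on $A$.

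Consider the closed subset of $Z$ where $dA\wedge df=0$. On it $dA=\mu\,df$, with $\mu$ a regular section of $\cO(k-d)$. As $k<d$, $\mu$ vanishes on the components of positive dimension, so the set $T$ where $\mu\neq0$ is finite. The hypersurface $X_c$ is singular at a point $q\in A$ if and only if $q\in T$ and $\mu(q)c(q)=-1$. This equation defines a hyperplane $\Lambda_q\subset\Lambda$, and different points give different hyperplanes.

We claim that, for general $c\in\Lambda_q$, the variety $U_c$ is smooth and
\begin{equation}\label{onto}
H^{n-1}(Y)\to H^{n-1}(U_c)\ \text{ is surjective.}
\end{equation}
The linear system spanned by $\Lambda_q$ contains the forms $Ac'$ with $c'(q)=0$, so it defines a morphism $\phi$ on $Y$. By Bertini's theorem and theorem \ref{lef}, it is enough to check that $\dim Y\times_\phi Y\leq n+1$.

If $d-k\geq2$, then $\phi$ is injective. If $d-k=1$, a fibre of positive dimension is an open subset of a line $\ell\not\subset A$ through $q$, such that $A|_\ell$ divides $f|_\ell$. Now $k=d-1\geq2$ and $dA(q)\neq0$. So $\ell$ is tangent to $A$ at the smooth point $q$, or else it joins $q$ to another point of $Z$. Such lines depend on at most $n-1$ parameters, and the claim follows.

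\medskip\noindent{\em Step 3}\quad $\bar\gamma$ extends to the total space of a pencil.

Take a general line $c_t=c_0+tc$, $t\in\C$, in $\Lambda$, and write $X_t,U_t$ for its members. The $c$ for which $U_c$ is singular lie on the dual variety of $Y$. This is irreducible, and by biduality it is not a hyperplane. Hence the singular members of the pencil are of two kinds:
\begin{itemize}
\item[(i)] $X_t$ has a single singular point, an ordinary node lying in $Y$;
\item[(ii)] $c_t$ is a general point of some $\Lambda_q$.
\end{itemize}
Moreover $Y_\infty:=Y\cap\{c=0\}$ and the base locus $E:=Y_\infty\cap X_t$ are smooth. By theorem \ref{lef}, applied twice,
\begin{equation}\label{base}
H^{n-1}(Y_\infty)\hookrightarrow H^{n-1}(E),\qquad H^{n-2}(Y)\xrightarrow{\ \sim\ }H^{n-2}(E).
\end{equation}
Let $\overline M\to\PP^1$ be the blow--up of $Y$ along $E$. Its fibre at infinity is $Y_\infty$. Let $\pi:M\to\C$ be the complement of this fibre.

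By step 1, $\bar\gamma$ is a section of $R^n\pi_*\Q$ away from the singular members. We show that it extends over each singular value $t_0$. Let $\Delta$ be a small disc around $t_0$, and $t\in\Delta^*=\Delta\setminus\{t_0\}$. We have to lift $\bar\gamma\in H^n(U_t)$ to $H^n(\pi^{-1}\Delta)$.

In case (i) the family is trivial, relative to $Z$, outside a small ball around the node. So $\pi^{-1}\Delta$ is obtained from $U_t$, up to homotopy, by attaching a cell along the vanishing cycle $\delta$. We need $\langle\bar\gamma,\delta\rangle=0$. By the Picard--Lefschetz formula the local monodromy sends $\gamma\in H_n(X_t,G)$ to $\gamma\pm\langle\bar\gamma,\delta\rangle\delta$. The vanishing cycles of the complete linear system $|\cO_\PP(d)|$ are conjugate up to sign and generate $H_n(X_t)$, which is nonzero for $d\geq3$. Hence $\delta\neq0$ in $H_n(X_t)\subseteq H_n(X_t,G)$, and the invariance of $\gamma$ gives what we need.

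In case (ii) the invariant class $\bar\gamma$ lifts to a class $\tilde\gamma$ on the fibre bundle $\pi^{-1}\Delta^*$. The fibre $U_{t_0}$ is smooth, so we have the Gysin sequence
$$H^n(\pi^{-1}\Delta)\to H^n(\pi^{-1}\Delta^*)\xrightarrow{\ \mathrm{Res}\ }H^{n-1}(U_{t_0}).$$
By (\ref{onto}), $\mathrm{Res}\,\tilde\gamma$ is the restriction of a class $y\in H^{n-1}(Y)$. Then
$$\tilde\gamma-\Bigl[\frac{1}{2\pi i}\,\frac{dt}{t-t_0}\Bigr]\cup y$$
has no residue, and it still restricts to $\bar\gamma$ on $U_t$.

Thus $\bar\gamma\in H^0(\C,R^n\pi_*\Q)$. A constructible sheaf on the affine line has no cohomology in degrees $\geq2$. By the Leray spectral sequence, $\bar\gamma$ comes from $H^n(M)$.

\medskip\noindent{\em Step 4}\quad $\bar\gamma$ comes from $H^n(Y)$.

Consider the Gysin sequence
$$H^n(\overline M)\to H^n(M)\to H^{n-1}(Y_\infty)\to H^{n+1}(\overline M).$$
The last map, followed by restriction to the exceptional divisor $E\times\PP^1$, is $y\mapsto y|_E\times[\mathrm{pt}]$. This is injective by (\ref{base}). So $\bar\gamma$ comes from
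$$H^n(\overline M)=H^n(Y)\oplus H^{n-2}(E).$$
The second summand maps to $H^n(U_t)$ by the Gysin map of the divisor $E\subset U_t$. By (\ref{base}), its image consists of the classes $(y\cup(d-k)h)|_{U_t}$, with $y\in H^{n-2}(Y)$ and $h$ the hyperplane class. These come from $Y$ as well.

\medskip
To conclude, note that Poincar\'e duality identifies the restriction $H^n(Y)\to H^n(U_t)$ with the intersection map $H_{n+2}(\PP,A)\to H_n(X_t,Z)$. On taking boundaries this becomes, up to sign, the map $H_{n+1}(A)\to H_{n-1}(Z)$ of the statement, because $X_t$ and $X$ cut the same divisor on $A$. The boundary of $\bar\gamma$ is $[\Gamma]$.
\end{proof}

\section{Plane curves}

Let $m=0$, so that $X=C$ is a plane curve of degree $d\geq4$ and genus $g=\binom{d-1}{2}$. Condition (\ref{range}) reads $k\leq d-3$. Let $H$ be the class of a line section. We call a divisor $D$ on $C$ a \emph{relation} if its class in $\Pic(C)\otimes\Q$ is a multiple of $H$. Torsion divisors are relations, and so are the divisors cut by plane curves.

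\begin{thm}\label{curves}
Let $C$ be a very general plane curve of degree $d\geq4$. Let $A$ be any plane curve of degree at most $d-3$, with distinct irreducible components $A_1,\dots,A_r$. Then every relation $D$ supported on $C\cap A$ has the form
$$D=\sum_jr_j\,(A_j\cdot C),\qquad r_j\in\Q.$$
If $D$ is linearly equivalent to an integer multiple of $H$, the $r_j$ are integers. In particular, restriction gives an isomorphism of the groups of units
$$\cO(\PP^2\setminus A)^*\xrightarrow{\ \sim\ }\cO(C\setminus A)^*.$$
\end{thm}

\begin{proof}
After subtracting from $D$ a rational multiple of $A\cdot C$, we get a cycle of degree zero with torsion Abel--Jacobi invariant. Now $H_0(Z)$ is the space of $\Q$--divisors supported on $Z$, and $H_2(A)$ has the $[A_j]$ as a basis. So the first assertion is theorem \ref{main}.

Suppose that $D$ is the divisor of a meromorphic section $s$ of $\cO_C(l)$. We regard $s$ as a nowhere vanishing function on the punctured cone $\widehat U\subset\C^3$ over $U=C\setminus A$. For a suitable integer $p>0$, the function $s^p$ is a constant times $\prod A_j^{pr_j}$.

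The map $\pi_1(U_c)\to\pi_1(Y)$ is onto for general $c$, by theorem \ref{lef}. By the local triviality noted in step 1 above, it is onto for $c=0$. The same then holds for the $\C^*$--bundles $\widehat U\subset\widehat Y$. Hence there is a loop in $\widehat U$ on which $A_j$ has winding number $1$ and the other $A_i$ have winding number $0$. On this loop $s$ has winding number $r_j$, which is therefore an integer.

The case $l=0$ gives the surjectivity on units. If a monomial in the $A_j$ is constant on $U$, the same loops show that its exponents vanish, whence the injectivity.
\end{proof}

Any $g-1$ points lie on a curve of degree $d-3$. So the theorem accounts for all relations of small support, whatever their coefficients.

\begin{cor}
Let $D\neq0$ be a relation on a very general plane curve $C$, supported on at most $g-1$ points. Then the linear system of the curves of degree $d-3$ through these points has a fixed part, and $D$ is a rational combination of the divisors cut by the components of the fixed part.
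\end{cor}

\begin{proof}
Apply theorem \ref{curves} to a general member $A$ of the system. Let $\Xi\subset C$ be the finite set of base points of the system on $C$; it contains the support of $D$. A curve of degree less than $d$ is determined by the divisor it cuts on $C$, so only finitely many such curves meet $C$ inside $\Xi$. Therefore a component $A_j$ which is not fixed meets $C$ at a point $x\notin\Xi$. By Bertini's theorem $A\cdot C$ is reduced at $x$, so $x$ lies on no other component. Comparing coefficients at $x$ gives $r_j=0$.
\end{proof}

We now come to the conjecture of Fassina and Pirola.

\begin{cor}\label{fp}
Let $C$ be a very general plane curve of degree $d\geq4$. A nonzero relation on $C$ is supported on at least $d-2$ points. If it is supported on exactly $d-2$ points, it is a rational multiple of $L\cdot C$, where $L$ is a flex line or a bitangent.

In particular, if a plane curve of degree $l$ meets $C$ in exactly $d-2$ points, then these points lie on a flex line or on a bitangent $L$, and the equation of the curve is a constant times $L^l$ modulo $f$.
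\end{cor}

\begin{proof}
Let $D\neq0$ be a relation supported on at most $d-2$ points. Take a line $L$ through two of them (through the only one, if there is just one). For each point of the support outside $L$ take a general line through it. The union $A$ of all these lines has degree at most $d-3$, so $D$ is a rational combination of their intersections with $C$.

Each of the general lines meets $C$ at a point which is neither in the support of $D$ nor on another line. Its coefficient is therefore zero, and $D$ is a multiple of $L\cdot C$.

A general plane curve has only ordinary flexes and bitangents. So every line meets $C$ in at least $d-2$ points, with equality exactly for the flex lines and the bitangents. For the last assertion, comparing degrees shows that the given curve cuts the divisor $l\,(L\cdot C)$.
\end{proof}

\begin{remark}
Theorem \ref{curves} fails in degree $d-2$. Let $L$ be a flex line, and $A$ a general curve of degree $d-2$ through the $d-2$ points of $L\cap C$. Then $A$ is smooth, hence irreducible, and it meets $C$ also outside $L$. The relation $L\cdot C$ is supported on $C\cap A$, but it is not a multiple of $A\cdot C$.
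\end{remark}

\section{Higher dimensions}

\noindent{\em Hypersurfaces with torsion Abel--Jacobi map}

\medskip\noindent
For $m\geq1$ and large $d$, the torsion hypothesis of theorem \ref{main} always holds. We state the theorem of Green and Voisin for normal functions, which is the form in which it is proved.

\begin{thm}\label{gv}
{\em (\cite{G}; see also \cite{V3}, vol.~II, ch.~7)} Let $m\geq1$ and $d\geq2+4/m$. Let $W$ be a connected variety, \'etale over the space of equations of smooth hypersurfaces of degree $d$ in $\PP^{2m+2}$. Then every holomorphic horizontal section of the family of intermediate Jacobians over $W$ is torsion.
\end{thm}

If $Z=X\cap A$ is smooth, the singular locus of $A$ does not meet the ample divisor $X$, so it is finite. Then $A$ is irreducible and normal. We write $A^\circ$ for its smooth locus.

\begin{thm}\label{nl}
Let $m\geq1$, and let $X\subset\PP^{2m+2}$ be a very general hypersurface of degree $d\geq2+4/m$. Let $A$ be any hypersurface of degree less than $d$, and $Z=X\cap A$.\\
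1. The class in $H_{2m}(Z)$ of every $m$--dimensional subvariety of $Z$ comes from $H_{2m+2}(A)$.\\
2. If $Z$ is smooth, every Hodge class in $H^{2m}(Z,\Z)$ is the restriction of a class in $H^{2m}(A^\circ,\Z)$. If $A$ is smooth too, the only such classes are the multiples of $h^m$.\\
3. If $m=1$ and $Z$ is smooth, then $\Cl(A)\to\Pic(Z)$ is an isomorphism. In particular, if $A$ is smooth, $\Pic(Z)$ is generated by $\cO_Z(1)$.
\end{thm}

\begin{proof}
Here $a\geq d+1$, so (\ref{range}) reduces to $k<d$. By lemma \ref{spread}, formula (\ref{hor}) and theorem \ref{gv}, every Hodge cycle of degree zero supported on $Z$ has torsion Abel--Jacobi invariant. Any Hodge cycle can be made of degree zero by subtracting a rational multiple of a linear section of $Z$, whose class comes from $A$. Thus theorem \ref{main} gives part 1.

Let $Z$ be smooth. Poincar\'e duality identifies $H_{2m+2}(A)\to H_{2m}(Z)$ with the restriction $H^{2m}(A^\circ)\to H^{2m}(Z)$, so part 2 holds with rational coefficients. The smooth members of $|\cO_A(d)|$ contained in $A^\circ$ are all isotopic in $A^\circ$. By theorem \ref{lef} the pair $(A^\circ,Z)$ is then $2m$--connected. Hence $H^{2m}(A^\circ,\Z)\to H^{2m}(Z,\Z)$ is injective with torsion free cokernel, and part 2 holds integrally. If $A$ is smooth, $H^{2m}(A,\Z)=\Z h^m$.

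Finally let $m=1$, and let $\widetilde A\supset A^\circ$ be a resolution of $A$. The surface $Z$ is simply connected, so $\Pic(Z)$ embeds in the torsion free group $H^2(Z,\Z)$. Also $A^\circ$ and $\widetilde A$ are simply connected. Thus $\Cl(A)=\Pic(A^\circ)$, a quotient of $\Pic(\widetilde A)$, is finitely generated. By the Kummer sequence, a line bundle on $A^\circ$ is divisible by an integer whenever its Chern class is. So $c_1$ is injective on $\Pic(A^\circ)$, with saturated image in $H^2(A^\circ,\Z)$. In particular $\Cl(A)\to\Pic(Z)$ is injective.

The class of a line bundle on $Z$ is the restriction of some $y\in H^2(A^\circ,\Z)$, by part 2. The groups $H^2(A^\circ)$ and $H^2(\widetilde A)$ have the same image in $H^2(Z)$ (\cite{D}, 3.2.18). By the semisimplicity of polarized Hodge structures, $y|_Z$ is the restriction of a rational Hodge class of $\widetilde A$. The Lefschetz theorem on $(1,1)$--classes now shows that a multiple of $y$ lies in $c_1(\Pic A^\circ)$, and so does $y$, by saturation.
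\end{proof}

\begin{remark}
For threefolds the bound $\deg A<d$ is the best possible. Let $\Pi\subset X$ be a smooth plane section, and $A_0$ a general hypersurface of degree $d$ containing its plane. Then $Z=X\cap A_0$ is smooth, and it is also cut by the hypersurface $A=A_0+tf$, which is smooth for general $t$. By adjunction $\Pi^2=d(2-d)<0$ on $Z$, so $\Pi$ is not a rational multiple of $h$.

When $m\geq1$ and $Z$ is singular, our result holds only with rational coefficients. When $m\geq2$ and $A$ is singular, we do not prove that the classes of $A$ found above are algebraic.
\end{remark}

\noindent{\em Quintic threefolds}

\medskip\noindent
Outside the range of theorem \ref{gv}, theorem \ref{main} becomes a criterion for the non--vanishing of Abel--Jacobi invariants.

\begin{cor}
Let $X\subset\PP^4$ be a very general quintic. Let $A$ be a smooth hypersurface of degree at most $4$ such that $Z=X\cap A$ is smooth. Then every nonzero class of degree zero in $\Pic(Z)$ has an Abel--Jacobi invariant of infinite order in the intermediate Jacobian of $X$.
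\end{cor}

\begin{proof}
Here $a=5$, so (\ref{range}) holds. If the invariant is torsion, then by theorem \ref{main} the class is a rational multiple of $h$. Having degree zero, it vanishes.
\end{proof}

\end{document}
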